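\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dual}{^{\vee}}

\begin{document}

\title[Golay code and a supersingular $K3$ surface]
{On the Golay code and the supersingular $K3$ surface in characteristic $5$ with Artin invariant $1$}
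\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Katsura, Kondo and Shimada found polarizations of degree $2$, $60$ and $80$ on the supersingular $K3$ surface in characteristic $5$ with Artin invariant $1$, together with their automorphism groups and their rational curves of minimal degree. We give a short proof of this theorem by writing the N\'eron-Severi lattice in the coordinates of the Golay code. The proof uses neither a computer nor the Leech lattice. It also corrects a slip in the description of the group of order $1152$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $K3$ surface $Y$ in characteristic $p>0$ is \emph{supersingular} when its N\'eron-Severi lattice $S_Y$ has rank $22$. In that case $S_Y\dual/S_Y\cong(\Z/p\Z)^{2\sigma}$ for an integer $\sigma$, the \emph{Artin invariant} of $Y$ (Artin~\cite{Artin}). For each odd $p$, exactly one surface has $\sigma=1$ (Ogus~\cite{Ogus79, Ogus83}). When $p$ is small, it carries finite groups of automorphisms much larger than those that occur over the complex numbers (Dolgachev and Keum~\cite{DK}).

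This paper concerns the case $p=5$. Fix an algebraically closed field $k$ of characteristic $5$, and consider the double plane
$$
X:\quad w^2=x_0^6+x_1^6+x_2^6 .
$$
It is known to be the supersingular $K3$ surface with $\sigma=1$ (see~\cite{DK} and Shimada~\cite{Shimada}). We write $\pi_F:X\to\P^2$ for the covering, $C_F$ for its branch curve, and $h_F$ for the class of $\pi_F^*\mathcal{O}(1)$. For an ample class $h$, the \emph{degree} of a curve is its intersection number with $h$, and the \emph{projective automorphism group} $\Aut(X,h)$ is the stabilizer of $h$ in $\Aut(X)$.

Our purpose is to give a short proof of the main theorem of Katsura, Kondo and Shimada~\cite[Theorem~1.1]{KKS}.

\begin{theorem}\label{thm:main}
Besides the ample class $h_F$ with $h_F^2=2$, the surface $X$ has ample classes $h_1$ and $h_2$ with $h_1^2=60$ and $h_2^2=80$ such that the following hold.
\begin{itemize}
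\item[(1)] The deck transformation of $\pi_F$ generates a central subgroup of order $2$ in $\Aut(X,h_F)$, with quotient $\PGU(3,\F_{25})$. The smooth rational curves of degree $1$ on $(X,h_F)$ are $252$ in number, and they form one orbit of $\Aut(X,h_F)$.
\item[(2)] We have $\Aut(X,h_1)\cong\Alt_8$. Every curve on $(X,h_1)$ has degree at least $5$. The smooth rational curves of degree $5$ are $168$ in number, and they form one orbit of $\Aut(X,h_1)$.
\item[(3)] The group $\Aut(X,h_2)$ has order $1152$, and
$$
\Aut(X,h_2)\cong(\Z/2\Z)^4\rtimes(\Z/3\Z\rtimes\Sym_4),
$$
where $\Z/3\Z\rtimes\Sym_4=(\Sym_3\times\Sym_4)\cap\Alt_7$. Every curve on $(X,h_2)$ has degree at least $5$. The smooth rational curves of degree $5$ are $96$ in number, and they form two orbits of $\Aut(X,h_2)$, each of size $48$.
\end{itemize}
\end{theorem}

This differs from the statement in~\cite{KKS} at one point: the factor $\Z/3\Z\rtimes\Sym_4$ is printed there as a direct product. The change is a necessary correction. Our polarizations are the ones constructed in~\cite{KKS} (Remark~\ref{rem:same}), and the direct product cannot act on their model of degree $80$ (Remark~\ref{rem:slip}).

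With a few more lines we also recover~\cite[Theorem~1.2]{KKS}. Two sets, each consisting of $16$ disjoint smooth rational curves, form a \emph{$(16_r)$-configuration} when any curve from either set has intersection number $1$ with $r$ curves of the other set and $0$ with the rest.

\begin{theorem}\label{thm:six}
The $96$ curves in Theorem~\ref{thm:main}\,{\rm(3)} can be divided into six sets $\SSS_{\nu i}$ $(\nu=0,1;\ i=0,1,2)$ of $16$ disjoint curves in such a way that two distinct sets $\SSS_{\nu i}$ and $\SSS_{\mu j}$ form a $(16_r)$-configuration, with $r=6$ if $\nu=\mu$, with $r=12$ if $i=j$, and with $r=4$ otherwise.
\end{theorem}

There are two arguments for Theorem~\ref{thm:main} in~\cite{KKS}. Both embed $S_X$ into the even unimodular lattice of signature $(1,25)$, following Borcherds~\cite{Borcherds}. The first is a machine calculation. The second works with the short vectors of the Leech lattice. It finds the curves and shows that the groups in (2) and (3) act, but the absence of further projective automorphisms rests on the first argument. An action of $\Alt_8$ preserving a polarization of degree $60$ had been obtained earlier by Kondo~\cite{Kondo06}. More recently, Ohashi and Sch\"utt~\cite{OS} and Wang and Zheng~\cite{WZ} classified the finite symplectic groups on $X$ by means of the tables of H\"ohn and Mason~\cite{HM}, and Friesen~\cite{Friesen} determined the finite extensions of the maximal ones. Their results imply in particular that $\Alt_8$ is a maximal symplectic group without proper extension.

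We define $S_X$ by two linear equations in a lattice $M\subset\Z^{24}$, so that one coordinate is a fifth of the degree. One of the equations, together with the inequality $n^2\ge n$ for integers, forces a $(-2)$-vector of degree $5$ to be the characteristic vector of an octad. A projective automorphism extends to $M$, where it can only permute the coordinates. Thus the curves and the full groups in (2) and (3) are found by a single argument, with no list of short vectors, no calculation of the period and no classification of groups. Part (1), which was known before~\cite{KKS}, is read off from the equation of $X$.

Several ingredients are borrowed. The lattice $M$ is the Niemeier lattice of type $A_1^{24}$ with its form altered in one coordinate. The use of this Niemeier lattice to construct group actions on $K3$ surfaces is due to Mukai (appendix to~\cite{Kondo98}) and Kondo~\cite{Kondo06}. Counting curves of small degree by passing between a polarized lattice and a Niemeier lattice is a technique of Degtyarev~\cite{Degtyarev}. The labelling of the $168$ and $96$ curves by octads, the count of these octads, and their division into six sets come from~\cite[Section~5]{KKS}. Lemma~\ref{lem:K3}\,(1) is in the spirit of the lattice-theoretic obstruction to non-symplectic extensions in~\cite{Friesen}.

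The paper is organized as follows. Sections~\ref{sec:lattices} and~\ref{sec:golay} state the standard facts that we quote, and derive one lemma each. In Section~\ref{sec:NS} we construct $h_1$ and $h_2$. The theorems are proved in Section~\ref{sec:proof}.

\section{Lattices and periods}\label{sec:lattices}

\subsection{Lattices}
Lattices are integral and non-degenerate. For a lattice $P$, we write $P\dual$ for its dual, $A_P=P\dual/P$ for its discriminant group, and $x^2$ for $\ip{x,x}$. A \emph{root} is a vector $x\in P$ with $x^2=-2$. For $h\in P$, we put
$$
\widetilde{\OG}(P,h)=\{\,g\in\OG(P)\mid g(h)=h,\ \text{and $g$ acts trivially on $A_P$}\,\}.
$$
Let $P$ be a primitive sublattice of a lattice $M$, and let $x\mapsto x_P$ be the orthogonal projection to $P\otimes\Q$. This projection maps $M\dual$ onto $P\dual$. We use two standard facts (Nikulin~\cite[Sections~1.5 and~1.6]{Nikulin}).
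\begin{itemize}
\item[(L1)] If a prime $\ell$ does not divide $|A_M|$, then the $\ell$-parts of $A_P$ and $A_{P^\perp}$ are isomorphic groups.
\item[(L2)] If $g\in\OG(P)$ acts trivially on $A_P$, then $x\mapsto x+g(x_P)-x_P$ is an isometry of $M$ that extends $g$ and is the identity on $P^\perp$.
\end{itemize}

\subsection{Polarizations and automorphisms of $X$}
Of the next three facts, the first two are in Rudakov and Shafarevich~\cite{RS}, and the third is the Torelli theorem of Ogus~\cite{Ogus79, Ogus83}.
\begin{itemize}
\item[(K1)] Every even lattice of signature $(1,21)$ with discriminant group $(\Z/5\Z)^2$ is isometric to $S_X$.
\item[(K2)] If $h\in S_X$ satisfies $h^2>0$ and is orthogonal to no root, then some isometry of $S_X$ carries $h$ to an ample class.
\item[(K3)] The plane $A_{S_X}\otimes_{\F_5}k$ contains a line $\KKK$, the \emph{period}, which is not defined over $\F_5$. For an ample class $h$, the action on $S_X$ identifies $\Aut(X,h)$ with the group of isometries that fix $h$ and preserve $\KKK$.
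\end{itemize}

\begin{lemma}\label{lem:K3}
Let $h$ be an ample class on $X$ such that $h/5\in S_X\dual\setminus S_X$.
\begin{itemize}
\item[(1)] We have $\Aut(X,h)=\widetilde{\OG}(S_X,h)$.
\item[(2)] Every curve has degree at least $5$. Taking classes gives a bijection from the smooth rational curves of degree $5$ to the roots $r$ with $\ip{h,r}=5$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The inclusion $\supset$ is clear from (K3). Let $\KKK'\ne\KKK$ be the Frobenius conjugate of $\KKK$. An element $g\in\Aut(X,h)$ preserves $\KKK$, and it preserves $\KKK'$ because its action is defined over $\F_5$. The class of $h/5$ is a non-zero $\F_5$-rational vector, so both of its components in $\KKK\oplus\KKK'$ are non-zero. Since $g$ fixes this class, it fixes both components. Hence it is trivial on $A_{S_X}$.

(2) The degree of a curve is a positive multiple of $5$. A root of degree $5$ is effective by the Riemann-Roch theorem, and an effective divisor of degree $5$ must be reduced and irreducible. By adjunction it is a smooth rational curve, and it is unique in its class because its self-intersection is negative. Conversely, the class of a smooth rational curve is a root.
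\end{proof}

\section{Golay code}\label{sec:golay}

Let $\Omega$ be a set of $24$ points, $\CCC\subset\F_2^{\Omega}$ the extended binary Golay code, and $M_{24}$ the group of permutations of $\Omega$ preserving $\CCC$. We regard words as subsets of $\Omega$. Those of size $8$ are the \emph{octads}. Fix an octad $O$, put $V=\Omega\setminus O$, and let $H$ be the stabilizer of $O$ in $M_{24}$. We quote the following (Conway and Sloane~\cite[Chapter~10, Section~2]{CS}).
\begin{itemize}
\item[(G1)] The code $\CCC$ is self-dual, and its words have size $0$, $8$, $12$, $16$ or $24$. Any five points lie in exactly one octad. Consequently any three points lie in $21$ octads, and distinct octads have $0$, $2$ or $4$ common points.
\item[(G2)] The set $V$ is a $4$-dimensional affine space over $\F_2$, on which $H$ acts faithfully as the full affine group. The action of $H$ on $O$ has image $\Alt_8$, and its kernel is the group $E\cong(\Z/2\Z)^4$ of translations.
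\end{itemize}
In particular, the stabilizer $H_z$ of a point $z\in V$ acts faithfully on $O$ as $\Alt_8$, and $H=E\rtimes H_z$. For $Z\subset O$, let $\BBB(Z)$ be the set of octads $K$ with $K\cap O=Z$.

\begin{lemma}\label{lem:octads}
Let $Z\subset O$ and $z\in V$.
\begin{itemize}
\item[(1)] If $|Z|=4$, then exactly one member of $\BBB(Z)$ contains $z$, and $\BBB(Z)$ is an $E$-orbit of size $4$.
\item[(2)] If $|Z|=2$, then exactly six members of $\BBB(Z)$ contain $z$, and the pointwise stabilizer $J\cong\Alt_6$ of $Z$ in $H_z$ is transitive on them.
\item[(3)] If $|Z|=2$, then $\BBB(Z)$ is an $E$-orbit of size $16$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (G1), the sets $K\cap V$ for $K\in\BBB(Z)$ partition $V$ into four parts. The group $E$ permutes these parts and is transitive on $V$.

(2) By (1), exactly $\binom62=15$ of the $21$ octads through $Z\cup\{z\}$ meet $O$ in four points. The other six belong to $\BBB(Z)$. Since $J$ is simple of order $360>5!$, it acts trivially on any $J$-set with at most five elements. If $J$ were not transitive on the six octads, it would therefore preserve each such $K$ and fix the five points of $K\setminus(Z\cup\{z\})$. Two of these octads share at most two points of $V$, so $J$ would fix at least $6+6-2=10$ points of $V$. But a non-trivial affine transformation fixes at most $8$ points.

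(3) Each member of $\BBB(Z)$ has six points in $V$, and each point of $V$ lies in six members. Hence $|\BBB(Z)|=16$. Every $E$-orbit in $\BBB(Z)$ covers $V$, so it has at least three members, one of which contains $z$. Thus there are at most five orbits. The group $J$ normalizes $E$, so it permutes the orbits, necessarily trivially. By (2), every orbit then contains all six members through $z$, and there is only one orbit.
\end{proof}

\section{The N\'eron-Severi lattice of $X$}\label{sec:NS}

Let $e_i$ $(i\in\Omega)$ be the standard basis of $\Z^\Omega$, and put $e_K=\sum_{i\in K}e_i$ for $K\subset\Omega$. Choose a point $\infty\in\Omega$, and define
$$
M=\{\,x\in\Z^\Omega\mid x\bmod 2\in\CCC\,\},\qquad
\ip{x,y}=2x_\infty y_\infty-\frac12\sum_{i\in\Omega}x_iy_i .
$$
By (G1), $M$ is an even lattice. The form is diagonal with entries $3/2,-1/2,\dots,-1/2$, and $M$ has index $2^{12}$ in $\Z^\Omega$. Hence $M$ has signature $(1,23)$, and $|A_M|=3$.

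We treat two cases at once. In Case~1 we take $\infty\in V$. In Case~2 we take $\infty\in O$, and we split $O\setminus\{\infty\}$ into a set $T$ of three points and a set $T'$ of four points. In each case we divide $\Omega$ into \emph{blocks}, and define vectors $q$ and $h$ that are constant on every block. Exponents indicate repeated entries.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{blocks} & q & h\\
\hline
\text{Case 1} & \{\infty\},\ O,\ V\setminus\{\infty\} & (3;\,2^8,\,1^{15}) & (12;\,3^8,\,4^{15})\\
\text{Case 2} & \{\infty\},\ T,\ T',\ V & (2;\,0^3,\,2^4,\,1^{16}) & (16;\,8^3,\,2^4,\,5^{16})
\end{array}
$$
In both cases we put $v=(7;\,3^{23})$. Each of $v,q,h$ is odd precisely on $\Omega$, $V$ or $O$, and therefore lies in $M$. From the table we get
\begin{equation}\label{eq:gram}
v^2=-30,\qquad \ip{v,q}=-15,\qquad q^2=-10,\qquad \ip{h,v}=\ip{h,q}=0,
\end{equation}
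\begin{equation}\label{eq:einfty}
10\,e_\infty=
\begin{cases}
3h-5v+3q & \text{in Case 1},\\
3h-8v+9q & \text{in Case 2}.
\end{cases}
\end{equation}
Let $G$ be the subgroup of $M_{24}$ that preserves every block, and put
$$
S=\{\,x\in M\mid \ip{v,x}=\ip{q,x}=0\,\}.
$$
Then $h\in S$, and every $x\in S$ satisfies
\begin{equation}\label{eq:linear}
\sum_{i\in\Omega}x_i=8x_\infty,\qquad \ip{h,x}=5x_\infty .
\end{equation}
Indeed, the first equation is equivalent to $\ip{v,x}=0$, and the second follows by pairing~\eqref{eq:einfty} with $x$. In particular $h/5\in S\dual\setminus S$, and $h^2$ equals $60$ in Case~1 and $80$ in Case~2.

\begin{lemma}\label{lem:disc}
The lattice $S$ is isometric to $S_X$.
\end{lemma}

\begin{proof}
Put $R=\Z v+\Z q$. By~\eqref{eq:gram}, $R$ is negative definite and $A_R\cong\Z/5\Z\oplus\Z/15\Z$. So $S$ is even of signature $(1,21)$. The $2\times2$ minors of the matrix with rows $v,q$ include $5$ and $-2$ in Case~1, and $1$ in Case~2. Hence $R$ is primitive in $\Z^\Omega$, and so in $M$. By (L1), the part of $A_S$ prime to $3$ is $(\Z/5\Z)^2$.

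The vector $u=v-2q$ is orthogonal to $v$, and $u^2=-10$ is a $3$-adic unit. Moreover $\ip{v,M}\subset3\Z$ and $v^2=-30$. The orthogonal projections onto $u$ and $v$ are therefore defined over the $3$-adic integers $\Z_3$, which gives an orthogonal sum
$$
M\otimes\Z_3=\Z_3u\oplus\Z_3v\oplus(S\otimes\Z_3).
$$
Comparing determinants shows that $|A_S|$ is prime to $3$. Now apply (K1).
\end{proof}

\begin{lemma}\label{lem:roots}
{\rm(1)} The roots $x$ of $M$ with $x_\infty=0$ are the vectors $\pm2e_i$ $(i\ne\infty)$. None of them lies in $S$.

{\rm(2)} The roots $x$ of $S$ with $x_\infty=1$ are the vectors $e_K$, where $K$ is an octad such that
\begin{equation}\label{eq:octads}
\infty\in K\quad\text{and}\quad
\begin{cases}
|K\cap O|=2 & \text{in Case 1},\\
|K\cap T|=|K\cap T'|+1 & \text{in Case 2}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
A vector $x\in M$ is a root if and only if $\sum_{i\in\Omega}x_i^2=4x_\infty^2+4$.

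(1) Here $\sum x_i^2=4$. Thus $x$ has fewer than eight odd coordinates, and hence none. So $x=\pm2e_i$, which violates~\eqref{eq:linear}.

(2) Here $\sum x_i^2=8=\sum x_i$ by~\eqref{eq:linear}. So every $x_i$ is $0$ or $1$, and $x=e_K$ for an octad $K\ni\infty$. Conversely, every such $e_K$ is a root orthogonal to $v$. Finally, $2\ip{q,e_K}$ equals $2-|K\cap O|$ in Case~1, and $|K\cap T|-|K\cap T'|-1$ in Case~2.
\end{proof}

\begin{lemma}\label{lem:group}
Permutation of coordinates gives an isomorphism $G\cong\widetilde{\OG}(S,h)$.
\end{lemma}

\begin{proof}
The group $G$ acts on $M$ by isometries and fixes $v$, $q$ and $h$. Hence it acts faithfully on $S$. Let $g\in G$ and $y\in S\dual$, and write $y=x_S$ with $x\in M\dual$. Then $g(y)-y=g(x)-x$. Since $3x\in M$, the vector $3(g(y)-y)$ lies in $M\cap(S\otimes\Q)=S$. As $|A_S|=25$, we get $g(y)-y\in S$. Thus $g\in\widetilde{\OG}(S,h)$.

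Conversely, let $g\in\widetilde{\OG}(S,h)$. By (L2), $g$ extends to an isometry of $M$ fixing $v$, $q$ and $h$. By~\eqref{eq:einfty} it fixes $e_\infty$, so by Lemma~\ref{lem:roots}\,(1) it permutes the vectors $\pm2e_i$ $(i\neq\infty)$. No sign change occurs, because $g$ fixes $v$, whose coordinates are all positive. Hence $g$ is a permutation of $\Omega$, and it lies in $M_{24}$ because it preserves $M$. Since $h$ takes different values on different blocks, we have $g\in G$.
\end{proof}

\begin{proposition}\label{prop:model}
There is an isometry $S\cong S_X$ under which $h$ is ample and $\Aut(X,h)=G$. Every curve on $(X,h)$ has degree at least $5$, and $K\mapsto e_K$ is a $G$-equivariant bijection from the octads satisfying~\eqref{eq:octads} to the smooth rational curves of degree $5$.
\end{proposition}

\begin{proof}
By~\eqref{eq:linear} and Lemma~\ref{lem:roots}\,(1), no root of $S$ is orthogonal to $h$. So Lemma~\ref{lem:disc} and (K2) provide an isometry that makes $h$ ample. The rest follows from Lemmas~\ref{lem:K3}, \ref{lem:roots}\,(2) and~\ref{lem:group}.
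\end{proof}

We denote by $h_1$ and $h_2$ the ample classes so obtained in Case~1 and Case~2.

\section{Proof of Theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(1)}
Since $\pi_{F*}\mathcal{O}_X=\mathcal{O}\oplus\mathcal{O}(-3)$, the map $\pi_F$ is given by the complete linear system $|h_F|$. Hence $\Aut(X,h_F)$ maps to the group of projective transformations preserving $C_F$. This map is onto, as one may rescale $w$. Its kernel is generated by the deck transformation, and is central because it is normal of order $2$.

Write $(\cdot)^{(n)}$ for raising all entries to the $n$-th power, so that the equation of $C_F$ is $f={}^tx\,x^{(5)}$. The nine monomials $x_ix_j^5$ are linearly independent. Therefore $g\in\GL_3(k)$ preserves $C_F$ if and only if ${}^tg\,g^{(5)}$ is a scalar matrix. After rescaling $g$, we may assume that ${}^tg\,g^{(5)}=1$. Then $g^{(25)}={}^t(g^{(5)})^{-1}=g$, so $g$ is a unitary matrix over $\F_{25}$. The quotient group is thus $\PGU(3,\F_{25})$.

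A curve of degree $1$ is mapped isomorphically onto a line $l$ on which $f$ is a square. Such a line is tangent to $C_F$ at every point $P$ of $l\cap C_F$. The tangent line at $P$ is ${}^tx\,P^{(5)}=0$, and it determines $P$. Hence $l\cap C_F=\{P\}$. But $P^{(25)}$ also lies on $C_F$ and on this tangent line, so $P$ is $\F_{25}$-rational.

The Hermitian curve $C_F$ has $5^3+1=126$ points over $\F_{25}$, and $\PGU(3,\F_{25})$ is transitive on them by Witt's theorem. The tangent line at $(0:1:2)$ is $x_1+2x_2=0$, on which $f=x_0^6$. Over it lie the two smooth rational curves $w=\pm x_0^3$, which the deck transformation exchanges. So the curves of degree $1$ form one orbit, of size $252$. \qed

\subsection{Proof of Theorem~\ref{thm:main}\,(2)}
We apply Proposition~\ref{prop:model} in Case~1. Here $G=H_\infty\cong\Alt_8$. The octads in~\eqref{eq:octads} are the members of $\BBB(Z)$ through $\infty$, where $Z$ runs over the $28$ pairs in $O$. The group $G$ is transitive on these pairs. By Lemma~\ref{lem:octads}\,(2), the octads form one orbit, of size $28\cdot6=168$. \qed

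\subsection{Proof of Theorem~\ref{thm:main}\,(3)}
We apply Proposition~\ref{prop:model} in Case~2. By (G2), $G$ is the semidirect product of $E$ with the group of even permutations in $\Sym(T)\times\Sym(T')$. The latter group maps onto $\Sym(T')=\Sym_4$ with kernel $\Z/3\Z$. A section is obtained by multiplying the odd elements of $\Sym_4$ by a fixed transposition of $T$. So $G$ has the stated structure, and its order is $16\cdot72=1152$.

An octad $K$ satisfying~\eqref{eq:octads} is different from $O$, and it meets $O$ in $2|K\cap T'|+2$ points. Hence $|K\cap T'|\le1$. The octads in question are therefore the members of
$$
\BBB_i=\BBB(\{\infty,i\})\quad\text{and}\quad
\BBB_{i,t}=\BBB\bigl(\{\infty,t\}\cup(T\setminus\{i\})\bigr)
\qquad(i\in T,\ t\in T').
$$
By Lemma~\ref{lem:octads}, these sets are $E$-orbits of size $16$ and $4$, respectively. Since $G$ is transitive on $T\times T'$, we obtain two $G$-orbits, of sizes $3\cdot16=48$ and $12\cdot4=48$. \qed

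\subsection{Proof of Theorem~\ref{thm:six}}
Write $T=\{0,1,2\}$ and identify the curves with their octads. Put $\SSS_{0i}=\BBB_i$ and $\SSS_{1i}=\bigcup_{t\in T'}\BBB_{i,t}$. For two distinct curves, we have
\begin{equation}\label{eq:zeroone}
\ip{e_K,e_{K'}}=2-\tfrac12|K\cap K'|\in\{0,1\}.
\end{equation}
By Lemma~\ref{lem:octads}, the sum $s_{\nu j}$ of the $16$ classes in $\SSS_{\nu j}$ is
$$
s_{0j}=16(e_\infty+e_j)+6e_V,\qquad
s_{1j}=16(e_\infty+e_T-e_j)+4e_{T'}+4e_V .
$$
For $K\in\SSS_{\nu i}$ and $\mu\ne\nu$, this gives
$$
\ip{e_K,s_{\nu j}}=6-8\delta_{ij},\qquad \ip{e_K,s_{\mu j}}=4+8\delta_{ij}.
$$
In view of~\eqref{eq:zeroone}, the value $-2$ says that the curves in one set are disjoint, and the values $6$, $12$ and $4$ give the required configurations. \qed

\medskip
We close with two remarks comparing our statement with that of~\cite{KKS}. The proofs above do not depend on them.

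\begin{remark}\label{rem:same}
In~\cite[Sections~5.2 and~5.3]{KKS}, the lattice $S_X$ is realized as the orthogonal complement of four explicit vectors $a,b,c,d$ in $U\oplus\Lambda$. Here $U$ is a hyperbolic plane, and $\Lambda\subset\Z^\Omega$ is the Leech lattice with the form $-\frac18\sum x_iy_i$. The polarization is five times the projection of $(1,0,0)$. Take $O$ to be the octad $K_0$ used there, and $T=\{0,1,2\}$ in Case~2. Substituting the two equations of $S$ shows that
$$
x\mapsto\bigl(x_\infty,\ x_\infty,\ x_\infty(4e_\infty+e_\Omega)-2x\bigr)
$$
maps $S$ isometrically into that complement. It is onto, because both lattices have determinant $-25$. The image of $x$ has product $x_\infty$ with $(1,0,0)$. By~\eqref{eq:linear}, $h$ is therefore mapped to the polarization of~\cite{KKS}.
\end{remark}

\begin{remark}\label{rem:slip}
The permutation group described in~\cite[Section~5.3]{KKS} is our $G$ in Case~2. Its elements are even on $O$, so an element that is odd on $T'$ inverts the $3$-cycles of $T$. This is why the product of $\Z/3\Z$ and $\Sym_4$ is not direct.

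There is also an independent check. In both constructions of~\cite{KKS}, the class $h_2$ is five times a vector of $S_X\dual$ of norm $16/5$. By Lemma~\ref{lem:K3}, the group $\Aut(X,h_2)$ acts trivially on $A_{S_X}$, and hence fixes the regular $2$-form~\cite[Theorem~3.1]{OS}. A symplectic automorphism of finite order prime to the characteristic has order at most $8$~\cite[Theorem~3.3]{DK}. So $\Aut(X,h_2)$ cannot contain $\Z/3\Z\times\Sym_4$, which has elements of order $12$.
\end{remark}

\end{document}
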